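\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kb}{\mathsf{K}}

\title[Learning hub networks from few observations]{Learning Hub Networks from Logarithmically Many Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a Gaussian graphical model, a hub with $m$ mutually non-adjacent neighbors has an edge whose partial correlation is below $m^{-1/2}$. Guarantees stated through the maximum degree or the smallest partial correlation therefore require more than $m$ observations. We show that the degree can be replaced by a count of disjoint paths. Call two vertices linked if more than $s$ internally disjoint paths join them, and suppose that each vertex is linked to at most $s$ others. The number of hubs and their degrees are unrestricted. We give a scale-invariant algorithm that recovers the signed graph from $O(s^2\phi^{-4}\tau^{-2}\log p)$ observations, in time polynomial in $p$ with an exponent independent of $s$. Here $\phi$ bounds the eigenvalues of correlation submatrices of order $O(s)$ from below, and $\tau$ measures edge strength on the standardized scale. No irrepresentability, restricted eigenvalue or faithfulness condition is used. An edge between linked hubs must be stronger by the square root of the smaller degree. This factor and the rate $\tau^{-2}\log p$ are minimax optimal. In contrast, the Partial Correlation Graphical LASSO can fail on a forest whenever $\log p\ll n\ll p$.
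\end{abstract}

\maketitle

\section{Introduction}

Networks estimated from gene expression data often contain hubs, and the number of variables $p$ often exceeds the number of observations $n$. Bogdan et al.~\cite{Bogdan} explain why the Partial Correlation Graphical LASSO (PCGLASSO) of \cite{Carter} handles hubs better than the Graphical LASSO (GLASSO). They derive a scale-invariant irrepresentability condition and verify it for stars. Their sign recovery theorem keeps $p$ fixed as $n\to\infty$. It leaves open whether a hub network can be identified when the degrees of its hubs are much larger than $n$.

A star already shows the obstacles. Let
\begin{equation}\label{eq:star}
X_k=\varrho X_0+\sqrt{1-\varrho^2}\,\xi_k,\qquad k=1,\dots,m,
\end{equation}
with $X_0,\xi_1,\dots,\xi_m$ independent standard normal and $\varrho\in(1/2,1)$ fixed. Every edge is easy to see in the data. Yet all nonzero partial correlations are of order $m^{-1/2}$, and the irrepresentability condition of GLASSO fails \cite[Example~2]{Bogdan}. The restricted eigenvalue condition fails too, because $X_0$ differs from $(m\varrho)^{-1}\sum_kX_k$ by a variable of variance $O(1/m)$. Thus the standard high-dimensional theory does not apply to a strong hub.

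A single star can of course be learned by special methods. This paper gives a general theory, which allows cycles, many hubs and edges between hubs. It also determines how strong an edge between two hubs must be in the worst case.

\subsection{Problem setup}

Let $V=\{1,\dots,p\}$ with $p\ge2$, and suppose we observe $n$ independent copies of $X\sim\mathcal N_p(0,\Sigma)$. Let $G$ be the graph of the nonzero off-diagonal entries of $K=\Sigma^{-1}$, and let $d_i$ be the degree of $i$ in $G$. Write $C$ for the correlation matrix of $X$ and put
\[
\Omega=C^{-1},\qquad\text{so that}\qquad\Omega_{ij}=\sqrt{\Sigma_{ii}\Sigma_{jj}}\,K_{ij}.
\]
The matrix $\Omega$ does not depend on the units of measurement. The partial correlation of $i$ and $j$ is $-\Omega_{ij}/\sqrt{\Omega_{ii}\Omega_{jj}}$. Since $\Omega_{ii}\ge1$, it never exceeds $|\Omega_{ij}|$ in absolute value. In \eqref{eq:star} we have $|\Omega_{0k}|=\varrho/(1-\varrho^2)$ for every $m$.

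\begin{defin}
A set $T\subseteq V\setminus\{i,j\}$ \emph{splits} $i$ and $j$ in a graph $H$ if it meets every $i$--$j$ path other than the edge $ij$. Let $\mu_H(i,j)$ be the smallest size of such a set. By Menger's theorem, this is the largest number of internally disjoint $i$--$j$ paths of length at least two. Given an integer $s\ge1$, we call $i$ and $j$ \emph{linked} in $H$ if $\mu_H(i,j)>s$. When no graph is named, we mean $G$.
\end{defin}

Put $r=9s+8$ and fix $\phi,\tau\in(0,1]$. We use the following assumptions.
\begin{enumerate}[({A}1)]
\item Every vertex is linked to at most $s$ other vertices.
\item $\lmin(C_W)\ge\phi$ for every $W\subseteq V$ with $|W|\le r$.
\item $|\Omega_{ij}|\ge\tau$ for every edge $ij$.
\item $|\Omega_{ij}|\ge\tau\sqrt{\min(d_i,d_j)}$ for every edge $ij$ with linked endpoints.
\end{enumerate}

Linked vertices have degree larger than $s$. Hence (A1) holds if at most $s+1$ vertices have degree above $s$, however these hubs are attached. It holds for all forests, with $s=1$. It is also preserved when any number of such graphs are joined by edges that create no new cycle. Part of our results needs only the following consequence of (A1).
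\begin{enumerate}
\item[(A1$'$)] No $s+2$ vertices are pairwise linked.
\end{enumerate}
This holds for every graph of treewidth less than $s$. More generally, it holds if $G$ has a tree decomposition in which each torso has at most $s$ vertices of degree at least $s$ \cite[Theorem~1]{Weissauer}.

Assumption (A2) excludes near-collinearity among a few variables. It gives no lower bound on $\lmin(C)$ that is uniform in $p$. In \eqref{eq:star} it holds with $\phi=(1-\varrho^2)/(3r)$, while $\lmin(C)=O(1/m)$.

\subsection{Literature review}

The guarantees for GLASSO \cite{Ravikumar}, neighborhood selection \cite{MB} and CLIME \cite{CLIME} depend on the maximum degree $d$ or on the $\ell_1$ norms of the rows of $K$. The entrywise theory of \cite{Ren} also bounds the row sparsity. Misra, Vuffray and Lokhov \cite{MVL} removed all eigenvalue conditions. They need $O(d\kappa^{-2}\log p)$ observations and time $p^{O(d)}$, where $\kappa$ is the smallest absolute partial correlation of an edge. Kelner et al.~\cite{KKMM} obtained polynomial time for attractive and walk-summable models, again with sample sizes of order at least $\kappa^{-2}\log p$.

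If a vertex has $m$ mutually non-adjacent neighbors, positive definiteness forces the squares of these $m$ partial correlations to sum to less than one. So $\kappa^{-2}>m$, and any bound of order $\kappa^{-2}\log p$ exceeds the degree of such a hub. The lower bound of that order in \cite{WWR} is a worst case over all models. It does not show that hubs are hard.

Among methods designed for hubs, \cite{Tan,McGillivray} modify the penalty and \cite{Hero} screens for hubs directly. Tandon and Ravikumar \cite{Tandon} avoid the maximum degree in Ising models with a few hubs. They recover edges from their low-degree ends by $\ell_1$-regularized regression, under incoherence conditions. The rescaled Lasso of \cite{KKMR} gives prediction bounds for sparse regression when the covariance has few outlying eigenvalues, which accommodates a few hubs among the regressors. Forests are learned by the Chow--Liu algorithm \cite{ChowLiu}.

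The closest earlier work replaces the degree by the size of separators. Anandkumar et al.~\cite{Anandkumar} treat walk-summable models with small local separators. Soh and Tatikonda \cite{Soh} treat strongly separable graphs, which are essentially our graphs without linked pairs, and such graphs with a few vertices added. Both search through all candidate separators, in time $p^{s+O(1)}$. The sample size in \cite{Soh} depends on $\lambda_{\max}(\Sigma)$, which grows with the degree in \eqref{eq:star}, and on the smallest nonzero conditional covariance of order $s$. Separators are also used in \cite{Lugosi} to learn a graph from few covariance queries.

\subsection{Contribution of the paper}

\textbf{Recovery free of the degree}: Under (A1$'$), (A2) and (A3), a sample of size $O(s^2\phi^{-4}\tau^{-2}\log p)$ identifies all vertices of degree above $s$, all linked pairs, and the sign of $K_{ij}$ for every unlinked pair (Theorem~\ref{thm:det}). The algorithm solves $O(p^4)$ linear programs, whatever the value of $s$.

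\textbf{Edges between linked hubs}: Under (A1)--(A3), the same sample size lets us estimate the remaining entries with error of order $\sqrt{\min(d_i,d_j)\log p/n}$, even when both degrees exceed $n$. With (A4), the whole signed graph is recovered (Theorem~\ref{thm:main}).

\textbf{Optimality}: For fixed $s\ge2$ and small fixed $\phi$, both the sample size and the square root in (A4) are sharp (Theorem~\ref{thm:lower}). This gives a dichotomy for graph classes closed under topological minors. Either $O(\log p)$ observations suffice in polynomial time, or order $p$ are necessary (Corollary~\ref{cor:dich}).

\textbf{Comparison and extension}: PCGLASSO does not attain these rates, even on a forest and with oracle tuning (Theorem~\ref{thm:pcg}). For recursive structural equation models we recover all edges at low-degree vertices with no restriction on how the hubs are connected (Theorem~\ref{thm:sem}).

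Several ingredients are borrowed. Our linear program is the CLIME constraint \cite{CLIME}, used as a decorrelation device in the spirit of \cite{JM}. Processing vertices one at a time with such programs appears in \cite{Ghoshal}. Lemma~\ref{lem:graph} is a variant of results in \cite{Carmesin} and \cite[Theorem~3]{Weissauer}. Joining highly connected pairs is a standard step in treewidth algorithms \cite{Bodlaender}, and Lemma~\ref{lem:uncross} is an uncrossing argument of the kind used for isolating cuts \cite{LiPanigrahi}.

\subsection{Structure of the paper}

Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:theory} states the guarantees, the lower bounds and the comparison with PCGLASSO. All proofs are in Appendix~\ref{sec:proofs}.

\subsection{Notation}

For a graph $H$ and $U\subseteq V$, let $\partial_HU$ be the set of vertices outside $U$ with a neighbor in $U$. We abbreviate $U\cup\{i\}$ and $U\setminus\{i\}$ to $U\cup i$ and $U\setminus i$. The principal submatrix of $C$ on $W$ is $C_W$. Vectors indexed by $W$ are extended to $V$ by zeros, and $e_k$ is a coordinate vector. For matrices, $\|\cdot\|_\infty$ is the largest absolute entry. The letter $c$ denotes absolute positive constants that may change from line to line. Finally,
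\begin{equation}\label{eq:constants}
q=3s+2,\qquad M=\frac{\sqrt r}{\phi},\qquad\eps=\frac{\tau\phi^2}{5r},
\end{equation}
so that $r=3q+2$ and $2M^2\eps=2\tau/5$.

\section{Algorithm}\label{sec:alg}

The regression of a hub on all other variables is not sparse. It becomes sparse once a suitable part of the graph is integrated out. The algorithm finds that part by a minimum cut in the portion of the graph it has already learned.

\subsection{Local computations}

The following form of the Markov property is used throughout.

\begin{lemma}\label{lem:schur}
Let $k\in U\subseteq V$, and let $W$ satisfy $W\cap U=\{k\}$ and $\partial_GU\subseteq W$. Put $v=C_W^{-1}e_k$. Then:
\begin{enumerate}[(i)]
\item $(Cv)_k=1$, and $(Cv)_l=0$ for all $l\notin U$;
\item $v_j=\Omega_{jk}$ for every $j\in W\setminus k$ that has no neighbor in $U\setminus k$;
\item $\|v\|_1\le M$ if \emph{(A2)} holds and $|W|\le r$.
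\end{enumerate}
In particular, if $T$ splits $j$ and $k$ in $G$, then $(C_{T\cup\{j,k\}}^{-1})_{jk}=\Omega_{jk}$.
\end{lemma}

Let $\hat C$ be a symmetric estimate of $C$. The algorithm uses it in two ways. The first is the local estimate
\[
\hat\omega_{ij}(T)=\big(\hat C_{T\cup\{i,j\}}^{-1}\big)_{ij}.
\]
The second is a linear feasibility problem. For $P,Q\subseteq V$ and $k\in Q$, we say that $\LP(k,P,Q)$ is \emph{feasible} if some $w\in\R^p$ supported on $P$ satisfies
\[
\|w\|_1\le M\qquad\text{and}\qquad\max_{l\in Q}|(\hat Cw-e_k)_l|\le M\eps .
\]

\begin{lemma}\label{lem:lp}
Assume \emph{(A2)} and $\|\hat C-C\|_\infty\le\eps$.
\begin{enumerate}[(i)]
\item If $T$ splits $i$ and $j$ in $G$ and $|T|+2\le r$, then $|\hat\omega_{ij}(T)-\Omega_{ij}|\le2\tau/5$.
\item $\LP(k,P,Q)$ is feasible if some $w$ supported on $P$ has $\|w\|_1\le M$ and $(Cw-e_k)_Q=0$.
\item $\LP(k,P,Q)$ is infeasible if some $v$ supported on $Q$ has $\|v\|_1\le M$, $(Cv)_P=0$ and $|v_k|\ge\tau$.
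\end{enumerate}
\end{lemma}

The graph enters through the next lemma. It says that every set of vertices has a member that a small cut isolates from the others.

\begin{lemma}\label{lem:graph}
Suppose that no $s+2$ vertices are pairwise linked in $H$. For every nonempty $A\subseteq V$ there are $k\in A$ and $U\subseteq V$ with $U\cap A=\{k\}$ and $|\partial_HU|\le q$.
\end{lemma}

\subsection{Learning the graph up to linked pairs}

Algorithm~\ref{alg:main} keeps a set $A$ of unresolved vertices and a graph $\Gamma$ that contains every edge of $G$ with an endpoint outside $A$. To resolve $i\in A$, it integrates out a region $U\setminus i$ of resolved vertices. It then discards candidate neighbors one at a time.

A restricted eigenvalue condition would make all irrelevant candidates recognizable at once. Here only one of them has to be recognizable at each step, and Lemma~\ref{lem:graph} supplies it. A hub among the candidates can be discarded after enough of its neighbors have been.

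\begin{algorithm}[ht]
\caption{Learning the graph up to linked pairs}\label{alg:main}
\begin{algorithmic}[1]
\Require $\hat C$, $s$, $\phi$, $\tau$
\State $A\gets V$; \ $\Gamma\gets$ the graph on $V$ with no edges
\While{$A\ne\emptyset$}
\For{$i\in A$, until some $i$ is accepted}
\State choose $U$ with $U\cap A=\{i\}$ that minimizes $|\partial_\Gamma U|$
\State $B\gets\partial_\Gamma U$; \ $Y\gets V\setminus U$; \ $Z\gets B\cup(A\setminus i)$
\While{$\LP(k,Y,Z\cup i)$ is feasible for some $k\in Z\setminus B$}
\State remove one such $k$ from $Z$
\EndWhile
\State accept $i$ if $|Z|\le2q$ and $\LP(i,Z\cup i,Y\cup i)$ is feasible
\EndFor
\State stop with failure if no vertex was accepted
\For{$j\in Z\cap A$}
\State $T_j\gets$ a smallest set splitting $i,j$ in the subgraph of $\Gamma$ on $U\cup j$
\State mark $j$ if $|T_j|\ge s+2$ or $|\hat\omega_{ij}(T_j\cup(Z\setminus j))|>\tau/2$
\EndFor
\State add to $\Gamma$ the edges from $i$ to the marked vertices; \ $A\gets A\setminus i$
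\EndWhile
\State \Return $\Gamma$
\end{algorithmic}
\end{algorithm}

The sets $U$ and $T_j$ are found by maximum flow. After the algorithm stops, we assign to each edge $ij$ of $\Gamma$ with $\mu_\Gamma(i,j)\le s$ the sign of $\hat\omega_{ij}(T)$, where $T$ is a smallest set splitting $i$ and $j$ in $\Gamma$. The total cost is $O(p^4)$ linear programs in $O(p)$ variables, and $O(p^2)$ minimum cuts and matrix inversions.

\subsection{Estimation between linked hubs}\label{sec:linked}

No small set splits a linked pair, so a second stage is needed. Divide the sample into two halves of size $n'=\lfloor n/2\rfloor$, with sample covariance matrices $S$ and $S'$. Compute $\Gamma$ from the correlation matrix $\hat C$ of the first half.

Fix $i$. Let $W_i$ consist of $i$ and those of its $\Gamma$-neighbors that are linked to it in $\Gamma$. Let $F_i$ be the set of its other $\Gamma$-neighbors. For $k\in F_i$, consider the sets $U$ that contain $k$ but contain neither $i$ nor any other $\Gamma$-neighbor of $i$. Let $U_k$ be one that minimizes $|\partial_\Gamma U|$ and, subject to this, $|U|$. It is found by maximum flow, and $i\in\partial_\Gamma U_k$.

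On the second half, regress $X_k$ on the variables in $\partial_\Gamma U_k$ by least squares. Let $\hat\beta_i$ be the coefficient of $X_i$, let $\mathrm{RSS}$ be the residual sum of squares, and put $\nu=n'-|\partial_\Gamma U_k|$. Define
\begin{equation}\label{eq:light}
\tilde K_{ki}=-\frac{(\nu-2)\hat\beta_i}{\mathrm{RSS}},\qquad k\in F_i.
\end{equation}
The remaining entries of column $i$ come from the equation $\Sigma K=I$:
\begin{equation}\label{eq:heavy}
\tilde K_{W_i,i}=S_{W_i}^{-1}\big(e_i-S_{W_i,F_i}\tilde K_{F_i,i}\big).
\end{equation}
The set $F_i$ may be much larger than $n$. What makes \eqref{eq:heavy} accurate is that the errors in \eqref{eq:light} fall into $2s+1$ groups of conditionally independent centered variables.

For an edge $ij$ of $\Gamma$, let $\hat K_{ij}$ be the estimate from the column of the endpoint with smaller degree in $\Gamma$, with ties broken by index. For the other pairs $i\ne j$, let $\hat K_{ij}=0$. Put $\hat w_{ij}=1$ if $i,j$ are not linked in $\Gamma$, and let $\hat w_{ij}$ be their smaller $\Gamma$-degree otherwise. The estimated signed graph is
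\begin{equation}\label{eq:sign}
\hat\sigma_{ij}=\sign(\hat K_{ij})\,\mathbf 1\Big\{\sqrt{S_{ii}S_{jj}}\,|\hat K_{ij}|>\tfrac\tau4\sqrt{\hat w_{ij}}\Big\}.
\end{equation}
Rescaling the variables changes $\hat K_{ij}$ in the same way as $K_{ij}$, and leaves $\Gamma$ and $\hat\sigma$ unchanged.

\section{Theoretical properties of the estimator}\label{sec:theory}

\subsection{Sign recovery}

The guarantee for the first stage is deterministic.

\begin{thm}\label{thm:det}
Assume \emph{(A1$'$)}, \emph{(A2)}, \emph{(A3)} and $\|\hat C-C\|_\infty\le\eps$. Then Algorithm~\ref{alg:main} returns a graph $\Gamma\supseteq G$ with the following properties.
\begin{enumerate}[(i)]
\item $\Gamma$ and $G$ have the same linked pairs.
\item Every edge of $\Gamma$ that is not in $G$ joins a linked pair.
\item Every unlinked edge $ij$ is assigned the sign of $K_{ij}$.
\end{enumerate}
In particular, $\Gamma$ and $G$ have the same vertices of degree greater than $s$, and they have the same edges at all other vertices.
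\end{thm}

The sample correlation matrix satisfies $\|\hat C-C\|_\infty\le\eps$ with probability $1-\delta$ once $n\ge c\,\eps^{-2}\log(p/\delta)$. Theorem~\ref{thm:det} does not use normality. For variables with bounded kurtosis, an entrywise median-of-means estimate gives the same order of sample size for recovering the support of $\Sigma^{-1}$.

We now state the main result. Let $w_{ij}=\min(d_i,d_j)$ for linked pairs and $w_{ij}=1$ for all other pairs.

\begin{thm}\label{thm:main}
There are absolute constants $c_0,c_1$ such that the following holds. Assume \emph{(A1)--(A3)}, let $\delta\in(0,1/2]$, and suppose that
\begin{equation}\label{eq:n}
n\ge c_0\,\frac{s^2}{\phi^4\tau^2}\log\frac p\delta .
\end{equation}
Then, with probability at least $1-\delta$,
\begin{equation}\label{eq:rate}
\sqrt{\Sigma_{ii}\Sigma_{jj}}\,|\hat K_{ij}-K_{ij}|\le c_1\frac{s}{\phi^2}\sqrt{\frac{w_{ij}\log(p/\delta)}{n}}\qquad\text{for all }i\ne j.
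\end{equation}
If \emph{(A4)} also holds, then on the same event $\hat\sigma_{ij}=\sign(K_{ij})$ for all $i\ne j$.
\end{thm}

The degrees do not appear in \eqref{eq:n}. For comparison, when $n\gg p$ the inverse of the sample covariance matrix has standardized error of order $\sqrt{\Omega_{ii}\Omega_{jj}/n}$. For two strong hubs this is $\sqrt{d_id_j/n}$. The bound \eqref{eq:rate} removes the larger degree for all pairs, and both degrees for unlinked pairs.

\subsection{Lower bounds}

Let $\Kb_{2,m}$ be the graph with two non-adjacent hubs and $m$ common neighbors.

\begin{thm}\label{thm:lower}
Let $2\le m\le p-2$, $0<t\le m/2$ and $N=\lfloor p/(m+2)\rfloor$. There are Gaussian models $\mathbb P_0,\dots,\mathbb P_N$ with the following properties.
\begin{enumerate}[(i)]
\item The graph of $\mathbb P_0$ consists of $N$ copies of $\Kb_{2,m}$ and isolated vertices. The graph of $\mathbb P_a$ has one more edge, between the hubs of copy $a$.
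\item The extra edge has $\Omega_{ij}=t$, and all other edges have $|\Omega_{ij}|\ge1/2$.
\item $\lmin(C_W)\ge1/(20|W|)$ for every nonempty $W$.
\end{enumerate}
Any estimator that recovers the graph with probability at least $0.9$ under each of these models requires
\[
n\ge\frac{m\log(N+1)}{t^2}.
\]
\end{thm}

Let $s\ge2$, $\phi\le1/(20r)$ and $\tau\le1/2$. All these models satisfy (A1) and (A2). Taking $m=2$ and $t=\tau$ shows that $n\ge2\tau^{-2}\log(p/4)$ is necessary under (A1)--(A4). So for fixed $s$ and $\phi$, the minimax sample size is of order $\tau^{-2}\log p$.

For general $m$, an edge between linked hubs of degree about $m$ cannot be recovered unless $t\ge\sqrt{m\log(N+1)/n}$. Hence the square root in (A4) cannot be replaced by a function of smaller order. For $m\le\sqrt p$, this threshold matches \eqref{eq:rate}, logarithm included.

The two bounds together classify the graph families that can be learned at constant edge strength. Recall that a topological minor is obtained by deleting vertices and edges and by suppressing vertices of degree two.

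\begin{cor}\label{cor:dich}
Fix $\tau\le1/2$, $\phi_0\le1/20$ and a class $\mathcal G$ of graphs closed under topological minors. Consider the Gaussian models on $p$ vertices with $G\in\mathcal G$ that satisfy \emph{(A3)} and $\lmin(C_W)\ge\phi_0/|W|$ for all nonempty $W$.
\begin{enumerate}[(i)]
\item If $\Kb_{2,m}\notin\mathcal G$ for some $m$, then $G$ can be recovered with probability $0.9$ from $O(\log p)$ observations, in polynomial time.
\item Otherwise, for $p\ge4$, every estimator needs at least $\tau^{-2}(p-2)\log2$ observations.
\end{enumerate}
\end{cor}

\subsection{Comparison with PCGLASSO}

PCGLASSO minimizes
\begin{equation}\label{eq:pcg}
-\log\det R-2(1-\alpha)\log\det D+\mathrm{tr}(\hat CDRD)+\lambda\sum_{i\ne j}|R_{ij}|
\end{equation}
over positive definite $R$ with unit diagonal and positive diagonal $D$. Here $\hat C$ is the sample correlation matrix of all $n$ observations. Consider the forest made of three independent blocks:
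\begin{itemize}
\item the star \eqref{eq:star} with $\varrho=3/4$ and $m=p-4$;
\item one pair of variables with correlation $1/5$;
\item one isolated variable.
\end{itemize}
It satisfies (A1)--(A4) with $s=1$, $\tau=1/5$ and an absolute constant $\phi$. By Theorem~\ref{thm:main}, it can be recovered from $O(\log p)$ observations.

\begin{thm}\label{thm:pcg}
Let $p\ge14$ and $n\ge3$. In this model, the probability that there exist $\lambda\ge0$, $\alpha\le1/2$ and a coordinate-wise minimizer $(\hat R,\hat D)$ of \eqref{eq:pcg} such that $\hat R$ has graph $G$ is at most
\[
\sqrt{\frac{n}{p-13}}+\mathbb P\Big(\|\hat C-C\|_\infty>\frac1{20}\Big).
\]
This tends to zero whenever $\log p\ll n\ll p$.
\end{thm}

The range of $\alpha$ includes $\alpha=0$ and, for $n\ge8$, the choice $\alpha=4/n$ of \cite{Carter}. The failure comes from the large entry of $\hat D$ at the hub. It weakens the penalty on all edges at the hub, including false ones.

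\subsection{Networks with many linked hubs}

Regulatory networks may contain many pairwise linked hubs, so that (A1$'$) fails. The elimination step of Algorithm~\ref{alg:main} still applies if the variables follow a recursive structural equation model. We assume the following.
\begin{enumerate}
\item[(B)] In some unknown order of the variables, $\Omega=L^\top L$, where $L$ is lower triangular with positive diagonal and its rows have $\ell_1$ norm at most $b$.
\end{enumerate}
Row $k$ of $L$ holds the standardized equation for $X_k$ given its parents, divided by the standard deviation of its noise. The number of children of a variable is unrestricted.

\begin{thm}\label{thm:sem}
Let $d\ge1$ and $\delta\in(0,1/2]$. Assume \emph{(B)}, and that $|\Omega_{ij}|\ge\tau$ for every edge with $\min(d_i,d_j)\le d$. Given $b,d,\tau$ and
\[
n\ge(1+b)^{cd}\,\tau^{-2}\log(p/\delta)
\]
observations, a scale-invariant algorithm that solves $O(p^3)$ linear programs returns, with probability at least $1-\delta$, the sign of $K_{ij}$ for every pair with $\min(d_i,d_j)\le d$.
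\end{thm}

In the resulting graph, a vertex with $d_i\le d$ has its true degree. A vertex with more than $d$ neighbors of degree at most $d$ has estimated degree above $d$, so it is identified as a hub.

\begin{remark}
We do not claim that the powers of $s$ and $\phi$ in \eqref{eq:n} are optimal, and we have not established \eqref{eq:rate} for linked pairs under (A1$'$) alone. Assumption (A2) makes the bounds weak for nearly duplicated variables, which the exhaustive search of \cite{MVL} tolerates on bounded-degree graphs. The algorithm is designed for the proof and has not been tested numerically.
\end{remark}

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:schur}}

Let $U^\circ=U\setminus k$. Define $h\in\R^p$ by $h_k=1$, $h_{U^\circ}=-\Omega_{U^\circ}^{-1}\Omega_{U^\circ,k}$, and $h=0$ outside $U$. The vector $\Omega h$ vanishes on $U^\circ$ and outside $U\cup\partial_GU$, so it is supported on $W$. Since $C(\Omega h)=h$ and $h_W=e_k$, we have $\Omega h=v$. This gives $Cv=h$, which is (i). It also gives $v_j=\Omega_{jk}+\Omega_{j,U^\circ}h_{U^\circ}$, which implies (ii). For (iii), use $\|v\|_1\le\sqrt{|W|}\,\|v\|_2\le\sqrt r/\phi$.

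For the last statement, let $U$ be the component of $k$ after deleting $T\cup j$ from $G$. Then $\partial_GU\subseteq T\cup j$. A neighbor of $j$ in $U\setminus k$ would give a $j$--$k$ path of length at least two that avoids $T$. So (ii) applies. \qed

\subsection{Proof of Lemma~\ref{lem:lp}}

For $|W|\le r$, the spectral norm of $\hat C_W-C_W$ is at most $r\eps\le\phi/2$. Hence $\hat C_W^{-1}-C_W^{-1}$ has spectral norm at most $2r\eps/\phi^2=2\tau/5$. With Lemma~\ref{lem:schur}, this proves (i). Part (ii) follows from $\|(\hat C-C)w\|_\infty\le M\eps$.

For (iii), suppose that $w$ is feasible. Then $|(Cw-e_k)_l|\le2M\eps$ for $l\in Q$. Since $w$ is supported on $P$,
\[
0=w^\top Cv=v_k+v^\top(Cw-e_k).
\]
Therefore $|v_k|\le2M^2\eps<\tau$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:graph}}

All boundaries are taken in $H$. Among the sets $U_0$ that meet $A$ and have $|\partial U_0|\le2s+2$, choose one with $|U_0\cap A|$ smallest. Such sets exist, since $V$ is one. We claim that any two distinct $u,v\in U_0\cap A$ are linked.

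Suppose that $T$ splits them and $|T|\le s$. Then $V\setminus T$ has a partition into $P\ni u$ and $Q\ni v$ with no edge between $P$ and $Q$ except possibly $uv$. One of the two parts, say $P$, contains at most $s+1$ vertices of $\partial U_0$. Then
\[
\partial(U_0\cap P)\subseteq(\partial U_0\cap P)\cup T\cup\{v\},
\]
and the right side has at most $2s+2$ elements. The set $U_0\cap P$ contains $u$ but not $v$, contrary to the choice of $U_0$.

It follows that $|U_0\cap A|\le s+1$. Pick $k\in U_0\cap A$ and let $U=U_0\setminus(A\setminus k)$. Then $|\partial U|\le2s+2+s=q$. \qed

\subsection{Proof of Theorem~\ref{thm:det}}

The algorithm may add edges that are not in $G$. We first show that these do no harm. Let $\bar G$ be obtained from $G$ by joining every pair with $\mu_G(i,j)\ge s+2$.

\begin{lemma}\label{lem:closure}
\emph{(i)} If $\mu_G(i,j)\le s$, then $\mu_{\bar G}(i,j)\le s$. \emph{(ii)} If $\mu_{\bar G}(i,j)\ge s+2$, then $ij$ is an edge of $\bar G$.
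\end{lemma}

\begin{proof}
(i) Let $T$ split $i,j$ in $G$, with $|T|\le s$. Partition $V\setminus T$ into $P\ni i$ and $Q\ni j$ so that the only possible $G$-edge between them is $ij$. Any other pair $(u,v)\in P\times Q$ is non-adjacent in $G$. It is separated by $T\cup i$ if $u\ne i$, and by $T\cup j$ if $v\ne j$. So $uv$ is not in $\bar G$, and $T$ splits $i,j$ in $\bar G$.

(ii) If $ij$ is not in $\bar G$, some $T$ with $|T|\le s+1$ separates $i$ from $j$ in $G$. No pair in different components of $G-T$ is joined in $\bar G$. Hence $\mu_{\bar G}(i,j)\le s+1$.
\end{proof}

By Lemma~\ref{lem:closure}(i), every graph between $G$ and $\bar G$ has the same linked pairs as $G$. In particular, Lemma~\ref{lem:graph} applies to both $G$ and $\bar G$. We show that each pass of the outer loop accepts a vertex and preserves the invariant
\begin{equation}\label{eq:inv}
\Gamma\subseteq\bar G,\qquad\text{and $\Gamma$ contains every $G$-edge with an endpoint outside $A$.}
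\end{equation}

Assume \eqref{eq:inv}, fix $i\in A$, and let $U,B,Y$ be as in the algorithm. Let $F$ be the set of $G$-neighbors of $i$ outside $U\cup B$. The vertices of $U\setminus i$ lie outside $A$. Therefore \eqref{eq:inv} gives
\begin{equation}\label{eq:bd}
\text{all $G$-neighbors of $U\setminus i$ lie in $U\cup B$},\qquad F\subseteq A\setminus i.
\end{equation}
Write $E=B\cup F$. Then $\partial_GU\subseteq E\subseteq Y$, and initially $Z\supseteq E$.

\medskip\noindent\emph{Step 1: if $|E|\le2q$, the elimination ends with $Z=E$ and $i$ is accepted.}
Let $v=C_{E\cup i}^{-1}e_i$. By Lemma~\ref{lem:schur} and \eqref{eq:bd},
\[
(Cv)_i=1,\qquad(Cv)_Y=0,\qquad\|v\|_1\le M,\qquad v_k=\Omega_{ik}\ \text{ for }k\in F.
\]
As long as $Z\supseteq E$, the vector $v$ is supported on $Z\cup i$. By (A3) and Lemma~\ref{lem:lp}(iii), no $k\in F$ can be removed. So $Z\supseteq E$ throughout.

Suppose that $Z\ne E$. Lemma~\ref{lem:graph}, applied to $Z\setminus E$ in $G$, gives $k$ and $U'$ with $U'\cap(Z\setminus E)=\{k\}$ and $|\partial_GU'|\le q$. Put $U''=U'\setminus(U\cup E)$, so that $U''\cap(Z\cup i)=\{k\}$. Since $\partial_GU\subseteq E$, no vertex of $U$ is adjacent to $U''$. Hence
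\[
\partial_GU''\subseteq(\partial_GU'\cup E)\setminus U .
\]
The set $W=\partial_GU''\cup k$ is therefore contained in $Y$ and has at most $3q+1$ elements. By Lemma~\ref{lem:schur}, the vector $w=C_W^{-1}e_k$ has $\|w\|_1\le M$ and $(Cw-e_k)_{Z\cup i}=0$. By Lemma~\ref{lem:lp}(ii), $k$ can be removed, so the elimination continues.

It thus ends with $Z=E$. The vector $v$ and Lemma~\ref{lem:lp}(ii) then show that $i$ is accepted.

\medskip\noindent\emph{Step 2: some vertex is accepted.}
Lemma~\ref{lem:graph}, applied to $A$ in $\bar G$, gives $i$ and $U^*$ with $U^*\cap A=\{i\}$ and $|\partial_{\bar G}U^*|\le q$. For this $i$ we have $|B|\le|\partial_\Gamma U^*|\le q$. Moreover $F\subseteq\partial_{\bar G}U^*$, because $F$ consists of neighbors of $i$ in $A$. So $|E|\le2q$ and Step~1 applies.

\medskip\noindent\emph{Step 3: every accepted vertex has $Z\supseteq E$.}
We always have $Z\supseteq B$. Suppose that $|Z|\le2q$ and $F\setminus Z\ne\emptyset$. Lemma~\ref{lem:graph}, applied to $F\setminus Z$ in $G$, gives $k$ and $U'$ with $U'\cap(F\setminus Z)=\{k\}$ and $|\partial_GU'|\le q$. Put $U''=U'\setminus(U\cup Z)$. By \eqref{eq:bd}, no vertex of $U\setminus i$ is adjacent to $U''$. Therefore $W=\partial_GU''\cup k$ satisfies
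\[
i\in W\subseteq Y\cup i,\qquad W\subseteq\partial_GU'\cup Z\cup\{i,k\},\qquad|W|\le3q+2=r.
\]
The neighbors of $i$ in $U''$ lie in $F\setminus Z$, so $k$ is the only one. By Lemma~\ref{lem:schur}, the vector $v=C_W^{-1}e_k$ has $v_i=\Omega_{ik}$ and $\|v\|_1\le M$. Also $Cv$ vanishes outside $U''$, and in particular on $Z\cup i$. By (A3) and Lemma~\ref{lem:lp}(iii), $\LP(i,Z\cup i,Y\cup i)$ is infeasible. So $i$ is not accepted.

\medskip\noindent\emph{Step 4: the update preserves \eqref{eq:inv}.}
Let $i$ be accepted. By Step~3, $\partial_GU\subseteq Z$, so $Z\cap A$ contains all $G$-neighbors of $i$ in $A$. Let $j\in Z\cap A$.

If $|T_j|\ge s+2$, then $\mu_{\bar G}(i,j)\ge s+2$ because $\Gamma\subseteq\bar G$. The vertex $j$ is marked, and $ij$ is in $\bar G$ by Lemma~\ref{lem:closure}(ii).

Now let $|T_j|\le s+1$. Consider an $i$--$j$ path in $G$ of length at least two that avoids $Z\setminus j$. It can leave $U$ only at $j$. Each of its edges then has an endpoint in $U\setminus i$ and belongs to $\Gamma$, so the path meets $T_j$. Thus $T_j\cup(Z\setminus j)$ splits $i,j$ in $G$. This set has at most $s+2q\le r-2$ elements. By Lemma~\ref{lem:lp}(i) and (A3), $j$ is marked exactly when $ij$ is an edge of $G$. This proves that \eqref{eq:inv} is preserved.

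\medskip
When $A=\emptyset$, the invariant reads $G\subseteq\Gamma\subseteq\bar G$. This gives (i) and (ii). A set that splits a pair in $\Gamma$ also splits it in $G$, so (iii) follows from Lemma~\ref{lem:lp}(i). The last assertion holds because linked vertices have degree above $s$ in $G$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We start with the combinatorial fact that makes the errors in \eqref{eq:light} independent. In this subsection, $\partial$ means $\partial_\Gamma$.

\begin{lemma}\label{lem:uncross}
Fix $i$. Then $|\partial U_k|\le s+1$ for all $k\in F_i$. Moreover, $F_i$ can be partitioned into at most $2s+1$ classes such that $U_k\cap(U_l\cup\partial U_l)=\emptyset$ for distinct $k,l$ in the same class.
\end{lemma}

\begin{proof}
Let $T$ split $i,k$ in $\Gamma$, with $|T|\le s$. The component of $k$ in $\Gamma-(T\cup i)$ contains no other neighbor of $i$, and its boundary lies in $T\cup i$. This proves the first claim.

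Say that $k$ and $l$ conflict if $l\in\partial U_k$ or $k\in\partial U_l$. Each $\partial U_k$ contains at most $s$ elements of $F_i$. Every subgraph of the conflict graph thus has average degree at most $2s$, so this graph has a proper coloring with $2s+1$ colors.

Let $k\ne l$ have the same color, and put
\[
U_k'=U_k\setminus(U_l\cup\partial U_l),\qquad U_l'=U_l\setminus(U_k\cup\partial U_k).
\]
Then $k\in U_k'$ and $l\in U_l'$, so these sets are admissible in the definitions of $U_k$ and $U_l$. A vertex of $\partial U_k'$ cannot lie in $U_l$. If it is outside $U_k$, it lies in $\partial U_k$. If it is inside $U_k$, it lies in $\partial U_l$. Hence
\[
\partial U_k'\subseteq(\partial U_k\setminus U_l)\cup(\partial U_l\cap U_k).
\]
Adding this bound to its symmetric counterpart gives $|\partial U_k'|+|\partial U_l'|\le|\partial U_k|+|\partial U_l|$. So $U_k'$ also has a smallest boundary. Since $|U_k|$ is minimal among such sets, $U_k'=U_k$.
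\end{proof}

By scale equivariance we may assume $\Sigma=C$ and $K=\Omega$. Write $\ell=\log(p/\delta)\ge1$. The variable $(KX)_i$ has variance $K_{ii}$, and $\mathbb E[X(KX)^\top]=I$. Apply Bernstein's inequality for products of Gaussian variables, together with a union bound. If $c_0$ is large, then with probability at least $1-\delta/2$,
\begin{gather}
\max\big\{\|S-C\|_\infty,\ \|S'-C\|_\infty,\ \|\hat C-C\|_\infty\big\}\le\eps,\label{eq:ev1}\\
|(SK-I)_{ji}|\le c\sqrt{K_{ii}\ell/n}\qquad\text{for all }i,j.\label{eq:ev2}
\end{gather}
Condition on a first half of the sample that satisfies its part of these bounds. Then $\Gamma$ is fixed and has the properties in Theorem~\ref{thm:det}. In particular, $|W_i|\le s+1$ by (A1), and $|F_i|\le d_i$.

\medskip\noindent\emph{Step 1: the errors in \eqref{eq:light}.}
Fix $i$ and a class $J\subseteq F_i$ from Lemma~\ref{lem:uncross}. Put $\Delta_k=\tilde K_{ki}-K_{ki}$. We claim that, for every fixed $a\in\R^J$,
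\begin{equation}\label{eq:sum}
\mathbb P\Big(\Big|\sum_{k\in J}a_k\Delta_k\Big|>\frac c\phi\,\|a\|_2\sqrt{\frac\ell n}\ \text{ and }\ \|S'-C\|_\infty\le\eps\Big)\le\Big(\frac\delta p\Big)^5 .
\end{equation}

For $k\in J$, let $\xi_k$ be the residual in the population regression of $X_k$ on the variables in $\partial U_k$. Let $\sigma_k^2\in[\phi,1]$ be its variance and $\beta_i$ the coefficient of $X_i$. Apply Lemma~\ref{lem:schur} with $U=U_k$ and $W=\partial U_k\cup k$. It shows that $\xi_k$ is uncorrelated with all variables outside $U_k$, that $K_{ki}=-\beta_i/\sigma_k^2$, and that $|K_{ki}|\le1/\phi$.

For $l\in J\setminus k$, the residual $\xi_l$ involves only variables outside $U_k$, by Lemma~\ref{lem:uncross}. Hence the $\xi_k$, $k\in J$, are mutually independent, and independent of the variables outside $\bigcup_{k\in J}U_k$. The latter include all the regressors.

Condition also on the second-half observations of these outside variables. It suffices to treat the case where $\lmin(S'_{\partial U_k})\ge\phi/2$ for all $k\in J$. Indeed, this event is determined by the conditioning and is implied by $\|S'-C\|_\infty\le\eps$. By normal linear model theory, the $\Delta_k$ are conditionally independent, and
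\[
\Delta_k=K_{ki}(R_k-1)-R_k\,g_k\frac{\sqrt{\gamma_k}}{\sigma_k},\qquad R_k=\frac{\nu-2}{\chi^2_\nu}.
\]
Here $g_k$ is standard normal and independent of $R_k$, and $\gamma_k=((n'S'_{\partial U_k})^{-1})_{ii}\le2/(n'\phi)$. Since $\mathbb ER_k=1$, each $\Delta_k$ is centered.

Let $t$ be the smallest even integer with $t\ge5\ell$. For large $c_0$ we have $\nu\ge n'/2\ge8t$. For integers $1\le u\le t$,
\[
\mathbb E(\chi^2_\nu)^{-2u}=\prod_{j=1}^{2u}(\nu-2j)^{-1}\le(2/\nu)^{2u},\qquad\|\chi_\nu^2-(\nu-2)\|_{L^{2u}}\le c\sqrt{u\nu}.
\]
The Cauchy--Schwarz inequality gives $\|R_k-1\|_{L^u}\le c\sqrt{u/n}$, and $\|R_k\|_{L^u}\le2$. Therefore $\|\Delta_k\|_{L^u}\le c\phi^{-1}\sqrt{u/n}$.

Let $\Delta_k'$ be independent copies of the $\Delta_k$. The differences $\Delta_k-\Delta_k'$ are symmetric. Their even moments up to order $t$ are at most those of $c\phi^{-1}n^{-1/2}\zeta_k$, where the $\zeta_k$ are independent standard normal variables. Jensen's inequality and a termwise comparison of the expanded $t$th powers give
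\[
\Big\|\sum_ka_k\Delta_k\Big\|_{L^t}\le\Big\|\sum_ka_k(\Delta_k-\Delta_k')\Big\|_{L^t}\le\frac{c}{\phi\sqrt n}\Big\|\sum_ka_k\zeta_k\Big\|_{L^t}\le\frac c\phi\,\|a\|_2\sqrt{\frac tn}.
\]
Markov's inequality proves \eqref{eq:sum}.

We use \eqref{eq:sum} with $a=e_k$ for $k\in J$, and with $a=(S_{jk})_{k\in J}$ for $j\in W_i$. These vectors are fixed given the first half, and $|S_{jk}|\le2$. Over all $i$ and $J$ there are at most $2p^3$ of them, and $2p^3(\delta/p)^5\le\delta/2$. Now sum over the classes, using $\sum_J\sqrt{|J|}\le\sqrt{(2s+1)d_i}$. With probability at least $1-\delta$, we obtain \eqref{eq:ev1}, \eqref{eq:ev2} and
\begin{equation}\label{eq:ev3}
|\Delta_k|\le\frac c\phi\sqrt{\frac\ell n},\qquad\Big|\sum_{k\in F_i}S_{jk}\Delta_k\Big|\le\frac c\phi\sqrt{\frac{s\,d_i\,\ell}n}
\end{equation}
for all $i$, all $k\in F_i$ and all $j\in W_i$. The first bound gives \eqref{eq:rate} for unlinked edges. For pairs outside $\Gamma$, both $\hat K_{ij}$ and $K_{ij}$ are zero.

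\medskip\noindent\emph{Step 2: the errors in \eqref{eq:heavy}.}
Suppose that $W_i\ne\{i\}$, so that $d_i>s$. Column $i$ of $K$ is supported on $W_i\cup F_i$. Thus $CK=I$ gives
\[
K_{W_i,i}=C_{W_i}^{-1}e_i-\sum_{k\in F_i}K_{ki}\,\theta_k,\qquad\theta_k=C_{W_i}^{-1}C_{W_i,k}.
\]
We have $\phi\|\theta_k\|_2^2\le\theta_k^\top C_{W_i}\theta_k\le1$. It follows that
\[
K_{ii}\le\phi^{-1}+d_i\phi^{-3/2}\le2d_i\phi^{-2}.
\]
By \eqref{eq:heavy},
\[
S_{W_i}\big(\tilde K_{W_i,i}-K_{W_i,i}\big)=(I-SK)_{W_i,i}-S_{W_i,F_i}\Delta .
\]
By \eqref{eq:ev2} and \eqref{eq:ev3}, each of the at most $s+1$ coordinates on the right is bounded by $c\phi^{-1}\sqrt{sd_i\ell/n}$. Since $\lmin(S_{W_i})\ge\phi/2$,
\[
\|\tilde K_{W_i,i}-K_{W_i,i}\|_2\le c\,\frac s{\phi^2}\sqrt{\frac{d_i\ell}n}.
\]
By (A1), a linked vertex $i$ has $\Gamma$-degree between $d_i$ and $d_i+s\le2d_i$. So for a linked pair, the endpoint $i$ used in $\hat K_{ij}$ has $d_i\le2w_{ij}$. This completes the proof of \eqref{eq:rate}. It also shows that $w_{ij}\le\hat w_{ij}\le2w_{ij}$ for all pairs.

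\medskip\noindent\emph{Step 3: signs.}
For large $c_0$, the right side of \eqref{eq:rate} is at most $\frac\tau8\sqrt{w_{ij}}$. Also $\sqrt{S_{ii}S_{jj}}\in[\frac45,\frac65]$. For a non-edge, the statistic in \eqref{eq:sign} is thus at most $\frac3{20}\tau\sqrt{w_{ij}}$, which is below the threshold. For an edge, (A3) and (A4) show that $\hat K_{ij}$ has the correct sign. The statistic is then at least $\frac7{10}\tau\sqrt{w_{ij}}>\frac\tau4\sqrt{2w_{ij}}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Choose $b_1,\dots,b_m$ with $1\le|b_k|\le2$ and $\sum_kb_k=0$, using pairs $(1,-1)$ and at most one triple $(1,1,-2)$. For $\eta\in[0,1/2]$, define a block with hubs $u,v$ by
\[
X_k=X_u+(b_k+\eta)X_v+\xi_k,\qquad k=1,\dots,m,
\]
where $X_u,X_v,\xi_1,\dots,\xi_m$ are independent standard normal. Its precision matrix has
\[
K_{uk}=-1,\qquad K_{vk}=-(b_k+\eta),\qquad K_{uv}=m\eta,
\]
and no other nonzero off-diagonal entries. Under $\mathbb P_0$, take $N$ independent blocks with $\eta=0$, and let the remaining variables be independent standard normal. Under $\mathbb P_a$, change block $a$ to $\eta=t/m$. Properties (i) and (ii) follow, since the hubs have variance one and the other variances are at least one.

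For (iii), it suffices to consider $W$ inside one block. Suppose that $W$ contains $w$ vertices other than the hubs. The marginal law on $W\cup\{u,v\}$ has the same form as the block. Since $|b_k+\eta|\le5/2$, the trace of its inverse correlation matrix is at most
\[
(1+w)+\big(1+\tfrac{25}4w\big)+\tfrac{33}4w\le20|W| .
\]
Eigenvalue interlacing gives (iii).

The models $\mathbb P_a$ and $\mathbb P_0$ differ only in the conditional means of $m$ variables. So the Kullback--Leibler divergence for $n$ observations is $nm\eta^2/2=nt^2/(2m)$. Birg\'e's inequality \cite[Corollary~2.18]{Massart} states that, for probability measures $Q_0,\dots,Q_N$ and disjoint events $A_0,\dots,A_N$,
\[
\min_aQ_a(A_a)\le\max\Big\{\frac{2e}{2e+1},\ \frac{\sum_{a=1}^N\mathrm{KL}(Q_a\,\|\,Q_0)}{N\log(N+1)}\Big\}.
\]
Let $A_a$ be the event that the estimator returns the graph of $\mathbb P_a$. Since $2e/(2e+1)<0.9$, we obtain $nt^2/(2m)\ge0.9\log(N+1)$. \qed

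\subsection{Proof of Corollary~\ref{cor:dich}}

If $\mu_G(i,j)\ge m$, then $\Kb_{2,m}$ is a topological minor of $G$. In case (i), no graph in $\mathcal G$ therefore has a linked pair for $s=m$. Theorem~\ref{thm:main} applies with $\phi=\phi_0/r$.

In case (ii), $\mathcal G$ contains $\Kb_{2,p-2}$. It also contains this graph with its hubs joined, which arises by suppressing one vertex of $\Kb_{2,p-1}$. Apply Theorem~\ref{thm:lower} with $m=p-2$ and $t=\tau$. \qed

\subsection{Proof of Theorem~\ref{thm:pcg}}

Let $0$ be the hub, $\{u,v\}$ the pair and $z$ the isolated vertex. Suppose that $\|\hat C-C\|_\infty\le1/20$. Then $|\hat C_{uv}|\le1/4$, and $\hat C_{0k}\ge2/3$ for every neighbor $k$ of the hub.

Let $(R,D)$ be a coordinate-wise minimizer such that $R$ has graph $G$, and write $D_i=D_{ii}$. By \cite[Lemma~2]{Bogdan},
\begin{align}
(R^{-1})_{ij}-D_iD_j\hat C_{ij}&=\lambda\Pi_{ij}\qquad(i\ne j),\label{eq:kkt1}\\
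D_i^2&=(R^{-1})_{ii}-\alpha+\lambda\sum_{j\ne i}|R_{ij}|,\label{eq:kkt2}
\end{align}
where $|\Pi_{ij}|\le1$, and $\Pi_{ij}=\sign(R_{ij})$ if $R_{ij}\ne0$. In particular, $D_i^2\ge1-\alpha$ for all $i$.

First consider the pair, and let $x=|R_{uv}|\in(0,1)$. By \eqref{eq:kkt2}, $D_u=D_v$. Equations \eqref{eq:kkt1} and \eqref{eq:kkt2} then give
\[
D_u^2|\hat C_{uv}|=\lambda+\frac x{1-x^2},\qquad D_u^2=1-\alpha+xD_u^2|\hat C_{uv}| .
\]
Hence $D_u^2\le\frac43(1-\alpha)$ and $\lambda\le\frac13(1-\alpha)$.

Next consider the star, and let $y=\sum_kR_{0k}^2\in(0,1)$, where $k$ runs over the $m$ neighbors of the hub. We have $(R^{-1})_{00}=1/(1-y)$ and $(R^{-1})_{0k}=-R_{0k}/(1-y)$. By \eqref{eq:kkt1},
\[
\frac{|R_{0k}|}{1-y}=D_0D_k\hat C_{0k}-\lambda\ge\tfrac13D_0D_k\ge\tfrac13D_0\sqrt{1-\alpha}.
\]
Summing squares yields $y/(1-y)^2\ge m(1-\alpha)D_0^2/9$. By \eqref{eq:kkt2}, $D_0^2\ge y/(1-y)$, so $1/(1-y)\ge m(1-\alpha)/9$. Using \eqref{eq:kkt2} again, and $\alpha\le1-\alpha$, we get
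\[
D_0^2\ge(1-\alpha)(m-9)/9.
\]

Finally, $(R^{-1})_{0z}=0$, so \eqref{eq:kkt1} forces
\[
|\hat C_{0z}|\le\frac{\lambda}{D_0D_z}\le\frac1{\sqrt{m-9}}=\frac1{\sqrt{p-13}}.
\]
The variable $\hat C_{0z}$ is distributed as one coordinate of a uniform point on the unit sphere of $\R^n$. For $n\ge3$ its density is at most $\sqrt{n/(2\pi)}$. The last event therefore has probability at most $\sqrt{n/(p-13)}$. \qed

\subsection{Proof of Theorem~\ref{thm:sem}}

Number the variables in the order given by (B), and let $\Lambda=L^{-1}$. Then $C=\Lambda\Lambda^\top$, so $|\Lambda_{lk}|\le1$. Also $\Lambda_{kk}=1/L_{kk}\ge1/b$, and thus $b\ge1$. For $J\subseteq V$, the matrix $\Lambda_J$ is lower triangular. Forward substitution shows that each column of $\Lambda_J^{-1}$ has $\ell_1$ norm at most $(1+b)^{|J|}$. Since $C_J-\Lambda_J\Lambda_J^\top$ is positive semidefinite,
\[
\lmin(C_J)\ge|J|^{-1}(1+b)^{-2|J|}.
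\]
In this proof, set $r=2d+2$ and $\phi=r^{-1}(1+b)^{-2r}$, and define $M$ and $\eps$ by \eqref{eq:constants}. Then (A2) holds, so Lemmas~\ref{lem:schur} and~\ref{lem:lp} apply with these values. The stated sample size ensures $\|\hat C-C\|_\infty\le\eps$ with probability at least $1-\delta$.

For each $i$, start from $Z=V\setminus i$ and remove elements $k$ one at a time while $\LP(k,V\setminus i,Z\cup i)$ is feasible for some $k\in Z$. Let $Z_i$ be the final set if it has at most $d$ elements, and $\emptyset$ otherwise.

Suppose that $d_i\le d$, and let $E$ be the set of neighbors of $i$. No element of $E$ is removed, by Lemma~\ref{lem:lp}(iii) with $v=\Omega e_i=C_{E\cup i}^{-1}e_i$. If $Z\ne E$, let $k$ be the largest element of $Z\setminus E$, and put
\[
J=E\cup\{i,k\},\qquad a=\Lambda_J^{-1}e_k,\qquad w=L^\top a.
\]
Then $Cw=\Lambda a$. This vector equals $e_k$ on $J$. By triangularity it vanishes at every index below $k$. Hence $(Cw-e_k)_{Z\cup i}=0$. Moreover $w_i=(\Omega Cw)_i=0$, because $Cw$ vanishes on $E\cup i$. Finally, $\|w\|_1\le b(1+b)^{d+2}\le M$. By Lemma~\ref{lem:lp}(ii), $k$ can be removed. Therefore $Z_i=E$.

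For each pair $i\ne j$, put $T=(Z_i\cup Z_j)\setminus\{i,j\}$. Report the sign of $\hat\omega_{ij}(T)$ if its absolute value exceeds $\tau/2$, and report zero otherwise. If $\min(d_i,d_j)\le d$, then $T$ splits $i$ and $j$ in $G$, and $|T|+2\le r$. The report is then correct by Lemma~\ref{lem:lp}(i). \qed

\end{document}
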